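\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stand}[thm]{Standing Hypothesis}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\spn}{span}
\newcommand{\G}{\mathbb G}
\newcommand{\hG}{\widehat{\mathbb G}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hM}{\widehat M}
\newcommand{\hN}{\widehat N}
\newcommand{\hJ}{\widehat J}
\newcommand{\hR}{\widehat R}
\newcommand{\hs}{\widehat s}
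\newcommand{\hphi}{\widehat\varphi}
\newcommand{\hDelta}{\widehat\Delta}
\newcommand{\hLambda}{\widehat\Lambda}
\newcommand{\hlambda}{\widehat\lambda}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Finite rank products and multiplier Hopf $^*$-algebras]
{Finite rank products and multiplier Hopf $^*$-algebras in locally
compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L67; 16T05; 22D05}
\keywords{Locally compact quantum groups, multiplier Hopf algebras,
group-like projections.}

\begin{abstract}
Let $\G$ be a locally compact quantum group. We prove that the following
properties are equivalent:

1. $C_0(\G)$ has a dense multiplier Hopf $^*$-subalgebra.

2. $L^\infty(\G)$ and $L^\infty(\hG)$ are exhausted by symmetric
neighbourhoods $p_i$ and $q_i$ of the identity such that $p_iq_i$ has finite
rank and $p_i\wedge q_i\neq0$.

The algebra in 1 is always unique. If $\G$ is regular, the next two properties
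are equivalent to each other and imply the first two:

3. $C_0(\G)$ contains a group-like projection.

4. Some non-zero normal element of $C_0(\G)$ commutes with some non-zero
element of $C_0(\hG)$.

Without regularity 3 does not imply 1, and a single product of rank one implies
neither of them.
\end{abstract}

\maketitle

\section*{Introduction}

The starting point of this article is a theorem of Landstad and Van Daele
\cite{LV1}. For a locally compact group $G$ they proved that $C_0(G)$, or
$C_r^*(G)$, has a dense multiplier Hopf $^*$-subalgebra exactly when $G$ has a
compact open subgroup, and that the subalgebra is then unique. They also
recognized these groups from the operators on $L^2(G)$: some product of a
multiplication operator and a convolution operator has finite rank, or two such
operators commute. In \cite{LV2} they raised the problem of characterizing,
among all locally compact quantum groups, those which are {\it algebraic},
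that is, have a dense multiplier Hopf $^*$-algebra.

We give such a characterization in Theorem~\ref{thm:main}. It is again in terms
of products of finite rank, but one needs an exhausting family of them. The
same theorem shows that the dense multiplier Hopf $^*$-algebra is {\it always
unique}. So an algebraic quantum group can be recovered from its operator
algebra. As far as we know, uniqueness was known only for groups and their duals
\cite{LV1} and for compact (and dually, discrete) quantum groups \cite{BMT}.

For groups, the proofs begin by producing a compact open subgroup from small
neighbourhoods of the identity. This depends on commutativity, and we take
another route. Our main tool is Lemma~\ref{lem:units}, which obtains local
units from the fact that a normal map of finite rank has the same range on
$C_0(\G)$ as on $L^\infty(\G)$. With it we construct in
Section~\ref{sec:C0}, for every regular $\G$, a largest multiplier Hopf
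$^*$-subalgebra $\PP(\G)$ of $C_0(\G)$, without reference to any subgroup.

Compact open subgroups return in Section~\ref{sec:commuting}, in the form of
group-like projections in $C_0(\G)$. We show that a regular $\G$ has such a
projection if and only if a non-zero normal element of $C_0(\G)$ commutes with
a non-zero element of $C_0(\hG)$. We also show that a quantum group with such a
projection is algebraic if and only if it is regular. All Kac algebras are
regular, so groups and their duals are included. Two examples in
Section~\ref{sec:examples} explain why the theorem of \cite{LV1} cannot be
carried over word for word.

The closest earlier work on general quantum groups is that of De Commer and
Van Daele \cite{DV}. They showed that a given multiplier Hopf $^*$-subalgebra
inherits the Haar weight and the analytic structure, and we use their result.
Group-like projections and their relation to open subgroups, coideals and
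idempotent states are studied in \cite{LV2,KKS,KK,FK,KS,LWW}, and algebraic
quantum groups with compact open subgroups are constructed in \cite{SVV}. The
ideas we borrow are credited where they occur.

One implication of the classical theorem is not settled here. We do not know
whether every algebraic quantum group contains a group-like projection, which
is another question from \cite{LV2}. Theorem~\ref{thm:main} does not depend on
the answer.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\G=(M,\Delta)$ is a locally compact quantum group in the sense of
\cite{KV1,KV2}, with left Haar weight $\varphi$. We let $M=L^\infty(\G)$ act on
the GNS space $H=L^2(\G)$, with GNS map $\Lambda:\NN_\varphi\to H$, modular
conjugation $J$ and modular group $\sigma$. The algebraic tensor product is
written $\odot$, and $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$. The
multiplicative unitary is given by
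\begin{equation}\label{eq:W}
W^*(\Lambda(a)\ot\Lambda(b))=(\Lambda\ot\Lambda)(\Delta(b)(a\ot1)).
\end{equation}
It satisfies $\Delta(x)=W^*(1\ot x)W$ and $(\Delta\ot\iota)(W)=W_{13}W_{23}$.
Put
\[
w(\xi,\eta)=(\iota\ot\omega_{\xi,\eta})(W),\qquad
\lambda(\omega)=(\omega\ot\iota)(W)\quad(\omega\in M_*).
\]
The closed linear spans of these elements are $C_0(\G)\subset M$ and
$C_0(\hG)\subset\hM$. Objects of the dual carry a hat. They act on the same
Hilbert space, and $\widehat W=\Sigma W^*\Sigma$ where $\Sigma$ is the flip.
Thus $\hlambda(\omega_{\xi,\eta})=w(\eta,\xi)^*$. Every definition and
statement below has a dual version, which we use freely.

For $\omega\in M_*$ and $x\in M$ we write $x\omega=\omega(\,\cdot\,x)$ and
\[
\ell_\omega(x)=(\omega\ot\iota)\Delta(x),\qquad
r_\omega(x)=(\iota\ot\omega)\Delta(x).
\]
Both maps preserve $C_0(\G)$. We need the following facts from \cite{KV1,KV2}.

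\begin{itemize}
\item[(P1)] The unitary antipodes are $R(x)=\hJ x^*\hJ$ and $\hR(y)=Jy^*J$.
They preserve the $C^*$-algebras and reverse the coproducts. We have
$(\hJ\ot J)W(\hJ\ot J)=W^*$, and $J\hJ$ is a scalar multiple of $\hJ J$. The
antipode $S=R\tau_{-i/2}$ satisfies $S(w(\xi,\eta))=w(\eta,\xi)^*$.

\item[(P2)] Both scaling groups $\tau$ and $\widehat\tau$ are implemented by one
unitary group $P^{it}$. It commutes with $J$ and $\hJ$, and $P^{it}\ot P^{it}$
commutes with $W$. The vector $P^{it}\Lambda(x)$ is a multiple of
$\Lambda(\tau_t(x))$.

\item[(P3)] The modular element satisfies
$\Delta(\delta^{it})=\delta^{it}\ot\delta^{it}$, and $J\delta^{it}J\Lambda(c)$
is a multiple of $\Lambda(c\delta^{-it})$. If $c\in\NN_\varphi$ and
$c\delta^{it}=\kappa^{it}c$ for all $t$, then $R(c)^*\in\NN_\varphi$ and
$\hJ\Lambda(c)=\kappa^{-1/2}\Lambda(R(c)^*)$.

\item[(P4)] The $\mu\in M_*$ for which $\Lambda(x)\mapsto\mu(x^*)$ is bounded
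form a dense left $M$-submodule $\mathcal I$. For $\mu\in\mathcal I$ we have
$\lambda(\mu)\in\NN_{\hphi}$ and
$\langle\hLambda(\lambda(\mu)),\Lambda(x)\rangle=\mu(x^*)$, and these vectors
$\hLambda(\lambda(\mu))$ are dense in $H$. In particular, for $x\in M$,
$a\in\NN_\varphi$ and $\theta\in H$,
\[
\hLambda(\lambda(x\mu))=x\hLambda(\lambda(\mu)),\qquad
\hLambda(\lambda(\omega_{\theta,J\Lambda(a)}))=Ja^*J\theta .
\]

\item[(P5)] There is a unitary $V\in\hM'\ot M$ with $\Delta(x)=V(x\ot1)V^*$.
\end{itemize}
We also use \cite[Lemma 2.1]{DV} and the remark following it:
\begin{equation}\label{eq:nozero}
x\in M,\ y\in\hM,\ xy=0\quad\Longrightarrow\quad x=0\text{ or }y=0.
\end{equation}
So $M\cap\hM=\C$, and conjugation by $J\hJ$ gives $M'\cap\hM'=\C$.

\begin{defn}
$\G$ is {\it regular} if $xy$ is a compact operator for all $x\in C_0(\G)$ and
$y\in C_0(\hG)$.
\end{defn}

This agrees with the notion of Baaj and Skandalis \cite{BS}, see
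\cite[Section~2]{BSV}.

\begin{defn}
A projection $p\in M$ is {\it stable} if it is fixed by $\tau$. We write
$\bar p=R(p)$, and call $p$ {\it symmetric} if it is stable and $\bar p=p$. The
smallest projections in $M$ and in $\hM$ that fix a vector $\xi$ are denoted
$s(\xi)$ and $\hs(\xi)$.
\end{defn}

Unless something else is said, {\it eigenvector} means eigenvector of $P$. Both
supports of an eigenvector are stable. By (P1),
\begin{equation}\label{eq:bar}
s(\hJ\xi)=\overline{s(\xi)},\qquad \hs(J\xi)=\overline{\hs(\xi)}.
\end{equation}

\begin{lem}\label{lem:basic}
Let $p,p_1,p_2,p_3\in M$ be stable projections.
\begin{enumerate}
\item For $x\in M$ and $y\in\hM$, the operator $yx$ has finite rank if and only
if $y\lambda(xM_*)$ is finite dimensional.
\item The spaces $\lambda(pM_*)^*$ and $\lambda(\bar pM_*)$ have the same norm
closure.
\item If $\eta\in H$ and $\lambda(pM_*)\eta$ is finite dimensional, then
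$\hs(\eta)\bar p$ has finite rank.
\item If $\Delta(p_3)(p_1\ot p_2)=0$, then $\Delta(p_1)(p_3\ot\bar p_2)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (P4), since
$\hLambda(y\lambda(x\mu))=yx\hLambda(\lambda(\mu))$ for $\mu\in\mathcal I$ and
$\hLambda$ is injective.

For a dense set of $\mu\in M_*$ the functional
$\mu^\sharp(x)=\overline{\mu(S(x)^*)}$ extends to an element of $M_*$, and then
$\lambda(\mu)^*=\lambda(\mu^\sharp)$. As $S(x\bar p)=pS(x)$ on the domain of
$S$, we have $(p\mu)^\sharp=\bar p\mu^\sharp$. This proves (ii).

An element $y\in\hM$ kills $\eta$ if and only if $y\hs(\eta)=0$. So in (iii)
the space $\lambda(pM_*)\hs(\eta)$ is finite dimensional. Now take adjoints and
use (ii) and (i).

The relation $\Delta(p_3)(p_1\ot p_2)=0$ means that $p_3\lambda(p_1M_*)p_2=0$.
By (ii) it is equivalent to $\Delta(p_2)(\bar p_1\ot p_3)=0$. Applying $R\ot R$
shows that it is also equivalent to
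$\Delta(\bar p_3)(\bar p_2\ot\bar p_1)=0$. The second rule, then the first,
then the second again, give (iv).
\end{proof}

\begin{lem}\label{lem:regular}
Suppose $p_i\in M$ and $q_i\in\hM$ are nets of symmetric projections increasing
to $1$, and that each $p_iq_i$ has finite rank. Then $\G$ is regular.
\end{lem}

\begin{proof}
Define $T(\xi,\eta)\theta=\lambda(\omega_{\theta,\xi})\eta$, so that
$\|T(\xi,\eta)\|\le\|\xi\|\|\eta\|$. Let $\xi\in p_iH$ and $\eta\in q_iH$. By
(P1),
\[
\hR(\lambda(\omega_{\theta,\xi})q_i)
=q_i\lambda(\omega_{\hJ\xi,\hJ\theta})\in q_i\lambda(p_iM_*).
\]
So $T(\xi,\eta)$ has finite rank by Lemma~\ref{lem:basic}(i). Hence
$T(\xi,\eta)$ is compact for all $\xi,\eta\in H$. For $a\in\NN_\varphi$ and
$b\in\NN_{\hphi}$ we get from (P4) that
\[
T(J\Lambda(a),\hJ\hLambda(b))=\hJ b\hJ\,Ja^*J .
\]
Conjugation by $\hJ J$ turns this into $\hR(b^*)R(a)$. The square integrable
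elements are norm dense in both $C^*$-algebras, and the result follows.
\end{proof}

\begin{defn}\label{defn:small}
A projection $q\in\hM$ is a {\it neighbourhood} (of the identity) if
$\lambda(\omega)q=\lambda(\omega)$ for some $\omega\in M_*$ with $\omega(1)=1$.
Neighbourhoods in $M$ are defined dually. A stable projection $p\in M$ is
\begin{itemize}
\item {\it bounded} if $ap=p$ for some $a\in C_0(\G)$,
\item {\it left small} if $qp$ has finite rank for some neighbourhood
$q\in\hM$,
\item {\it small} if both $p$ and $\bar p$ are left small.
\end{itemize}
\end{defn}

For a group, and up to null sets, $\chi_U$ is a neighbourhood when $U$ is a
neighbourhood of $e$, and it is bounded when $U$ is relatively compact. The
three properties pass to stable subprojections, and $\bar p$ is bounded if $p$
is.

The next lemma is the main tool of the article.

\begin{lem}\label{lem:units}
Let $p,p'\in M$ be stable projections.
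\begin{enumerate}
\item Suppose $\omega(1)=1$ and $\lambda(\omega)p$ has finite rank. Then every
$\sigma$-weakly dense subspace of $M$ contains an element $x$ with
$\ell_\omega(x)p=p$. In particular, left small projections are bounded.
\item If $p$ and $\overline{p'}$ are left small, there is a bounded projection
$e\in M$ with $\lambda(pM_*)p'H\subset eH$.
\end{enumerate}
\end{lem}

\begin{proof}
The normal map $\Phi(x)=\ell_\omega(x)p$ has preadjoint
$\mu\mapsto(\omega\ot p\mu)\Delta$. The injective map $\lambda$ sends this
functional to $\lambda(\omega)\lambda(p\mu)$. So $\Phi$ has finite rank by
Lemma~\ref{lem:basic}(i). A normal map of finite rank takes every
$\sigma$-weakly dense subspace onto its whole range, and $\Phi(1)=p$. This
proves (i).

For (ii), choose $\omega$ as in (i) for $p$, and $\omega_1$ for
$\overline{p'}$. Put $\omega'(x)=\overline{\omega_1(\hJ x\hJ)}$ and
$\Phi'(x)=r_{\omega'}(x)p'$. Then
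$\hJ\Phi'(x)\hJ=\ell_{\omega_1}(\hJ x\hJ)\overline{p'}$, so $\Phi'$ also has
finite rank. By coassociativity,
\[
\Delta(\ell_\omega r_{\omega'}(x))(p\ot p')=(\Phi\ot\Phi')\Delta(x).
\]
The right hand side is a normal map of finite rank in $x$, with value $p\ot p'$
at $x=1$. It takes the same value at some $x\in C_0(\G)$. So there is
$a\in C_0(\G)$ with $\Delta(a)(p\ot p')=p\ot p'$.

The left ideal $\{x\in M\mid\Delta(x)(p\ot p')=0\}$ is $\sigma$-weakly closed
and $\tau$-invariant. It is therefore $M(1-e)$ for a stable projection $e$. It
contains $a-1$, so $ae=e$. Finally $(1\ot(1-e))W(p\ot p')=0$, which says that
$(1-e)\lambda(pM_*)p'=0$.
\end{proof}

\begin{rem}
In (ii) the two neighbourhoods need not be related to each other. This is what
will allow us to compare two different multiplier Hopf $^*$-subalgebras.
\end{rem}

\section{Multiplier Hopf $^*$-algebras and subspaces of $L^2(\G)$}
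\label{sec:subspaces}

In this section we move the problem to $H$, where $\G$ and $\hG$ play the same
role. Regularity is not needed here.

\begin{defn}
A $^*$-subalgebra $\B$ of $C_0(\G)$ is a {\it multiplier Hopf
$^*$-subalgebra} if the maps
\[
a\ot b\mapsto\Delta(a)(1\ot b),\qquad a\ot b\mapsto(a\ot1)\Delta(b)
\]
are bijections of $\B\odot\B$ onto itself. We call $\G$ {\it algebraic} if
there is a dense one.
\end{defn}

The following is contained in \cite[Sections 2 and 3]{DV}.

\begin{thm}[De Commer and Van Daele]\label{thm:DV}
Let $\B$ be a multiplier Hopf $^*$-subalgebra of $C_0(\G)$. Then its elements
are $\varphi$-integrable and $R(\B)=\B$. Moreover $\B$ is spanned by
simultaneous eigenvectors for $\tau_t$, $\sigma_t$ and right multiplication by
$\delta^{it}$.
\end{thm}

\begin{defn}
A linear subspace $\E\subset H$ is {\it algebraic} if it is spanned by
eigenvectors, is invariant under $J$ and $\hJ$, and satisfies
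$W(\E\odot\E)\subset\E\odot\E$. We then put
\[
\A(\E)=\spn\{w(\xi,\eta)\mid\xi,\eta\in\E\}.
\]
\end{defn}

By (P1) also $W^*$ preserves $\E\odot\E$. So $\E$ is algebraic for $\hG$ as
well and gives a space $\hA(\E)\subset C_0(\hG)$. Both $\A(\E)$ and $\hA(\E)$
map $\E$ into itself.

Let $\F(\E)$ be the set of finite dimensional subspaces of $\E$ that are
invariant under $P^{it}$, $J$ and $\hJ$. It is directed and its union is $\E$.
For $F\in\F(\E)$ let $p_F\in M$ and $q_F\in\hM$ be the smallest projections
fixing $F$. They are symmetric. As $W$ commutes with $M'\ot1$, there is for
each $F$ an $F'\in\F(\E)$ such that
\begin{equation}\label{eq:FF}
W^{\pm1}(p_FH\ot F)\subset H\ot F'.
\end{equation}

\begin{lem}\label{lem:supports}
Let $\E\ne0$ be an algebraic subspace.
\begin{enumerate}
\item $\A(\E)$ is an $R$-invariant $^*$-algebra.
\item For $a\in\A(\E)$ there is $F\in\F(\E)$ with $a=p_Fap_F$.
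\item Each $p_Fq_F$ has finite rank, and $p_F$ and $q_F$ are neighbourhoods for
large $F$. So all $p_F$ and $q_F$ are small.
\end{enumerate}
\end{lem}

\begin{proof}
The pentagon equation $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$ shows that $\A(\E)$
is an algebra, and $R(w(\xi,\eta))=w(J\eta,J\xi)$. If $\xi$ and $\eta$ are
eigenvectors, then $w(\eta,\xi)$ is an eigenvector for $\tau$. So
$w(\xi,\eta)^*=S(w(\eta,\xi))$ is a multiple of $R(w(\eta,\xi))$. This gives
(i).

For (ii) let $\xi,\eta\in\E$ be eigenvectors. Choose $F$ with
$W(\eta\ot\hJ\xi)\in H\ot F$ and put $e=1-p_F$. Then
$\Delta(e)(\eta\ot\hJ\xi)=0$, so
$\Delta(e)(s(\eta)\ot\overline{s(\xi)})=0$. By Lemma~\ref{lem:basic}(iv),
\[
(1\ot s(\eta))W(e\ot s(\xi))=0 ,
\]
and hence $w(\xi,\eta)e=0$. Now use linearity and (i).

By \eqref{eq:FF} we have $\lambda(p_FM_*)F\subset F'$. So $p_F\hs(\eta)$ has
finite rank for $\eta\in F$ by Lemma~\ref{lem:basic}(iii). As $q_F$ is a finite
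join of such supports, $p_Fq_F$ has finite rank. For a unit vector $\xi\in\E$
the element $\hlambda(\omega_{\xi,\xi})=w(\xi,\xi)^*$ is in $\A(\E)$. So (ii)
shows that $p_F$ is a neighbourhood for large $F$, and $q_F$ is treated dually.
\end{proof}

\begin{prop}\label{prop:corr}
If $\E$ is an algebraic subspace, then $\A(\E)$ is a multiplier Hopf
$^*$-subalgebra of $C_0(\G)$. Conversely, if $\B$ is a multiplier Hopf
$^*$-subalgebra, then $\E=\Lambda(\B)$ is algebraic and $\B=\A(\E)$. If $\B$ is
dense, so is $\Lambda(\B)$.
\end{prop}

\begin{proof}
We may leave out the zero spaces. Let $\xi,\eta\in\E$ and $b\in\A(\E)$. Choose
$F$ with $\xi\in F$ and $b=p_Fb$, and an orthonormal basis $\{e_k\}$ of the
space $F'$ in \eqref{eq:FF}. For all $\theta\in H$,
\begin{align*}
W(b\theta\ot\xi)&=\sum_kw(\xi,e_k)b\theta\ot e_k,\\
W^*(b\theta\ot\xi)&=\sum_kw(e_k,\xi)^*b\theta\ot e_k .
\end{align*}
With $(\Delta\ot\iota)(W)=W_{13}W_{23}$ these give
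\begin{align*}
\Delta(w(\xi,\eta))(1\ot b)&=\sum_kw(e_k,\eta)\ot w(\xi,e_k)b,\\
w(\xi,\eta)\ot b&=\sum_k\Delta(w(e_k,\eta))(1\ot w(e_k,\xi)^*b).
\end{align*}
So $a\ot b\mapsto\Delta(a)(1\ot b)$ maps $\A(\E)\odot\A(\E)$ onto itself.

To see that it is injective, suppose $\sum\Delta(a_i)(1\ot b_i)=0$ with
$a_i=(\iota\ot\mu_i)(W)$ and $\mu_i\in\hM_*$. The normal map
$X\mapsto\sum(\iota\ot\mu_i)(XW)b_i$ then vanishes on $M\odot\lambda(M_*)$, and
so on $M\ot\hM$. Taking $X=(1\ot y)W^*$ gives $\sum\mu_i(y)b_i=0$ for all
$y\in\hM$. Hence $\sum a_i\ot b_i=0$. The second map is obtained from the first
by applying $R\ot R$ and the flip.

Conversely, let $\E=\Lambda(\B)$. Then $W^*(\E\odot\E)=\E\odot\E$ by
\eqref{eq:W}. The other conditions follow from Theorem~\ref{thm:DV}, (P2), (P3)
and $J\Lambda(b)=\Lambda(\sigma_{i/2}(b)^*)$. The algebra $\A(\E)$ is spanned by
\[
w(\Lambda(b),\Lambda(a))^*=(\iota\ot\varphi)((1\ot b^*)\Delta(a)),
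\qquad a,b\in\B.
\]
The elements $(1\ot b^*)\Delta(a)$ span $\B\odot\B$ and $\varphi|_\B\ne0$, so
$\A(\E)=\B$.

If $\B$ is dense, the closure of $\E$ is $M$-invariant. It then contains the
vectors $cJ\Lambda(b)=JbJ\Lambda(c)$ with $b\in\B$ and $c\in\NN_\varphi$, and
these are total in $H$.
\end{proof}

\section{Multiplier Hopf $^*$-algebras in $C_0(\G)$}\label{sec:C0}

We shall now construct a largest algebraic subspace.

\begin{stand}\label{stand}
Up to and including Lemma~\ref{lem:unique} we assume that $\G$ is regular, and
that there are symmetric neighbourhoods $p_0\in M$ and $q_0\in\hM$ such that
$p_0q_0$ has finite rank.
\end{stand}

\begin{defn}
An eigenvector $\xi$ is {\it polynomial} if $s(\xi)$ and $\hs(\xi)$ are small.
Let $\D$ be the linear span of the polynomial vectors and put
$\PP(\G)=\A(\D)$.
\end{defn}

If $\G$ is regular but there is no pair $p_0,q_0$, we put $\PP(\G)=0$. By
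Section~\ref{sec:subspaces} there are then no non-zero multiplier Hopf
$^*$-subalgebras.

Regularity is used through an observation taken from the last section of
\cite{LV1}. Suppose $e\in M$ and $q\in\hM$ are bounded, say $ae=e$ and $bq=q$.
The compact operator $ab$ is the identity on $eH\cap qH$, so this space is
finite dimensional. Being invariant under $P^{it}$, it is spanned by
eigenvectors.

\begin{lem}\label{lem:translates}
Let $\eta$ be an eigenvector with $s(\eta)$ left small and $\hs(\eta)$ bounded,
and let $p\in M$ be left small. Then there is a bounded $e\in M$ such that
\[
\lambda(pM_*)\hJ\eta\subset\hJ\bigl(eH\cap\hs(\eta)H\bigr),
\]
and this space is finite dimensional.
\end{lem}

\begin{proof}
Lemma~\ref{lem:units}(ii) with $p'=s(\hJ\eta)$ gives a bounded projection,
which we write as $\bar e$, such that
$\lambda(pM_*)\hJ\eta\subset\bar eH=\hJ eH$. Moreover $\hJ\hs(\eta)H$ contains
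$\hJ\eta$, and it is $\hM$-invariant because $\hJ\hs(\eta)\hJ\in\hM'$.
\end{proof}

\begin{lem}\label{lem:key}
Let $\xi$ be an eigenvector. Suppose that one of $s(\xi)$, $\hs(\xi)$ is small
and the other is bounded. Then $\xi$, $J\xi$ and $\hJ\xi$ are polynomial.
\end{lem}

\begin{proof}
Say that an eigenvector $\eta$ has type 1 if $s(\eta)$ is left small and
$\hs(\eta)$ is bounded. Say that it has type 2 if $\hs(\eta)$ is left small and
$s(\eta)$ is bounded.

Let $\eta$ have type 1. By Lemma~\ref{lem:translates} with $p=p_0$ and
Lemma~\ref{lem:basic}(iii), $\hs(\hJ\eta)p_0$ has finite rank. So
$\hs(\hJ\eta)$ is left small. Also $s(\hJ\eta)=\overline{s(\eta)}$ is bounded
by Lemma~\ref{lem:units}(i). Thus $\hJ$ takes type 1 to type 2. Dually, $J$
takes type 2 to type 1.

By duality we may assume that $s(\xi)$ is small. Then $\xi$ has type 1, so
$\hs(\hJ\xi)$ is left small and therefore bounded. As
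$s(\hJ\xi)=\overline{s(\xi)}$ is left small, $\hJ\xi$ has type 1 too. Now apply
$\hJ$ and $J$ alternately, starting once from $\xi$ and once from $\hJ\xi$.
Since $J$ and $\hJ$ commute up to a scalar, each of $\xi$, $J\xi$, $\hJ\xi$,
$J\hJ\xi$ has both types. So all their supports are left small, and by
\eqref{eq:bar} they are small.
\end{proof}

\begin{prop}\label{prop:D}
$\D$ is an algebraic subspace and contains every algebraic subspace. If
$p\in M$ is small and $\eta\in\D$, then $\lambda(pM_*)\eta$ is a finite
dimensional subspace of $\D$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, $\D$ is invariant under $J$ and $\hJ$. Let $\eta$ be
polynomial. Lemma~\ref{lem:translates}, applied to $\hJ\eta$, gives
\[
\lambda(pM_*)\eta\subset\hJ\bigl(eH\cap\hs(\hJ\eta)H\bigr)
\]
with $e$ bounded and $\hs(\hJ\eta)$ small. The intersection is finite
dimensional, and it is spanned by polynomial vectors by Lemma~\ref{lem:key}.
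This proves the last statement.

If $\xi$ is polynomial, then $\omega_{\xi,\theta}\in s(\xi)M_*$ for all
$\theta$. So $W(\xi\ot\eta)\in H\odot\D$ for $\xi,\eta\in\D$. The dual
statement is $W^*(\D\odot\D)\subset\D\odot H$. By (P1) this gives
$W(\D\odot\D)\subset\D\odot H$. Together, $W(\D\odot\D)\subset\D\odot\D$.

Finally, the eigenvectors in any algebraic subspace are polynomial by
Lemma~\ref{lem:supports}(iii).
\end{proof}

\begin{lem}\label{lem:dense}
Suppose that $\D\neq0$ and that the small projections have supremum $1$, both
in $M$ and in $\hM$. Then $\D$ is dense.
\end{lem}

\begin{proof}
The spaces $pM_*$ with $p$ small span a dense subspace of $M_*$. So the closure
of $\D$ is $\hM$-invariant by Proposition~\ref{prop:D}. Dually it is
$M$-invariant, and $M'\cap\hM'=\C$.
\end{proof}

\begin{lem}\label{lem:unique}
If $\E$ is a dense algebraic subspace, then $\E=\D$.
\end{lem}

\begin{proof}
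We know that $\E\subset\D$. Let $\xi$ be polynomial. Take a unit vector
$\theta\in\E$ and put $\omega=\omega_{\theta,\theta}$. Then
$\lambda(\omega)\in\hA(\E)\subset\hA(\D)$. By Lemma~\ref{lem:supports} for
$\D$, the operator $\lambda(\omega)s(\xi)$ has finite rank. Since $\A(\E)$ is
dense, Lemma~\ref{lem:units}(i) gives $x\in\A(\E)$ such that
$a=\ell_\omega(x)$ fixes $\xi$. The formula
\[
\ell_\omega(w(\eta,\eta'))=w(\eta,\lambda(\omega)^*\eta')
\]
shows that $a\in\A(\E)$. Dually there is $b\in\hA(\E)$ with $b\xi=\xi$.

The operator $ab$ has finite rank by Lemma~\ref{lem:supports}. As $\E$ is
dense, $abH=ab\E\subset\E$. Hence $\xi=ab\xi\in\E$.
\end{proof}

We drop the standing hypothesis and collect the results.
Propositions~\ref{prop:corr} and \ref{prop:D} give at once:

\begin{thm}\label{thm:largest}
If $\G$ is regular, then $\PP(\G)$ is a multiplier Hopf $^*$-subalgebra of
$C_0(\G)$ which contains all the others.
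\end{thm}

\begin{thm}\label{thm:main}
For any locally compact quantum group $\G$ the following are equivalent:
\begin{enumerate}
\item $C_0(\G)$ has a dense multiplier Hopf $^*$-subalgebra.
\item $C_0(\hG)$ has a dense multiplier Hopf $^*$-subalgebra.
\item There are nets of symmetric neighbourhoods $p_i\in M$ and $q_i\in\hM$,
increasing to $1$, such that $p_iq_i$ has finite rank for all $i$ and
$p_iH\cap q_iH\ne0$ for some $i$.
\end{enumerate}
In this case $\G$ is regular, and $\PP(\G)$ is the only dense multiplier Hopf
$^*$-subalgebra of $C_0(\G)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:corr}, both (i) and (ii) say that there is a dense
algebraic subspace $\E$. If so, the projections $p_F$ and $q_F$ for large
$F\in\F(\E)$ satisfy (iii) by Lemma~\ref{lem:supports}.

Assume (iii). Then $\G$ is regular by Lemma~\ref{lem:regular}, so
\ref{stand} holds. All $p_i$ and $q_i$ are small. A non-zero space
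$p_iH\cap q_iH$ is finite dimensional and invariant under $P^{it}$, so it
contains a polynomial vector. By Lemma~\ref{lem:dense}, $\D$ is a dense
algebraic subspace. This gives (i) and (ii).

If $\B$ is a dense multiplier Hopf $^*$-subalgebra, then $\Lambda(\B)=\D$ by
Lemma~\ref{lem:unique}. So $\B=\A(\Lambda(\B))=\PP(\G)$.
\end{proof}

A multiplier Hopf $^*$-algebra with positive integrals is dense in the
$C^*$-algebra of its locally compact quantum group \cite{KvD}. Uniqueness
therefore has the following consequence.

\begin{cor}
Let $\A_1$ and $\A_2$ be multiplier Hopf $^*$-algebras with positive integrals.
Every isomorphism between the associated locally compact quantum groups maps
$\A_1$ onto $\A_2$.
\end{cor}

\begin{rem}
For an abelian group, the last condition in (iii) asks for a non-zero function
that is supported by $p_i$ and has its Fourier transform supported by $q_i$. So
(iii) combines the two criteria of \cite{LV1} on finite rank and on compact
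supports.
\end{rem}

\section{Commuting multiplication and convolution operators}
\label{sec:commuting}

As in \cite{LV1}, a non-zero projection $p$ is {\it group-like} if
\[
\Delta(p)(p\ot1)=\Delta(p)(1\ot p)=p\ot p .
\]
For a group, the group-like projections in $C_0(G)$ correspond to the compact
open subgroups. In general a compact open quantum subgroup gives a central one
\cite{KKS}, but we do not require $p$ to be central.

The first lemma is essentially known, compare \cite{LV2,LWW,KS}. The vectors
$f$ are the pre-subgroups of \cite{BBS}.

\begin{lem}\label{lem:gplike}
The following are equivalent:
\begin{enumerate}
\item $C_0(\G)$ contains a group-like projection.
\item There is a non-zero projection $p\in M$ with $\varphi(p)<\infty$ and
$\Delta(p)(p\ot1)=p\ot p$.
\item There is a unit vector $f\in H$ with $W(f\ot f)=f\ot f$.
\end{enumerate}
They hold for $\G$ if and only if they hold for $\hG$. In that case there are
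commuting symmetric neighbourhoods $p\in C_0(\G)$ and $q\in C_0(\hG)$.
\end{lem}

\begin{proof}
If $p\in C_0(\G)$ is group-like, then $\C p$ is a multiplier Hopf
$^*$-subalgebra. So $p$ is symmetric and $\varphi(p)<\infty$ by
Theorem~\ref{thm:DV}. Thus (i) implies (ii). If (ii) holds, then by
\eqref{eq:W} a multiple of $\Lambda(p)$ satisfies (iii).

Assume (iii), which is a self-dual condition, and put $p=w(f,f)$. It is a
contraction with $pf=f$, and it is idempotent by the pentagon equation. So it
is a non-zero projection. For $\theta\in pH$ we have
$\langle W(\theta\ot f),\theta\ot f\rangle=\|\theta\|^2$, and hence
$W^{\pm1}(\theta\ot f)=\theta\ot f$. From
$\Delta(p)=(\iota\ot\iota\ot\omega_{f,f})(W_{13}W_{23})$ we now get
$\Delta(p)(1\ot p)=p\ot p=(p\ot1)\Delta(p)$. This is (i).

As $p=\hlambda(\omega_{f,f})$, it is a neighbourhood. Dually,
$q=\lambda(\omega_{f,f})$ is a group-like projection and a neighbourhood. For
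$\theta\in H$,
\[
(1\ot p)W(f\ot\theta)=W\Delta(p)(pf\ot\theta)=W(f\ot p\theta).
\]
Pairing the first leg with $f$ gives $pq=qp$.
\end{proof}

For the homogeneous space of an open subgroup, the next lemma is close to the
discreteness results in \cite[Section 6]{KKS}.

\begin{lem}\label{lem:matrix}
Suppose $\G$ is regular and that $x\in C_0(\G)$ and $y\in C_0(\hG)$ are
non-zero, positive and commute. Put $N=M\cap\{y\}'$ and $\hN=\hM\cap N'$. Then:
\begin{enumerate}
\item $N=M\cap\hN'$, $\Delta(N)\subset N\ot M$ and
$\hDelta(\hN)\subset\hN\ot\hM$.
\item $N$ and $\hN$ are direct sums of matrix algebras.
\item If $z\in N$ and $z'\in\hN$ are minimal central projections, then $zy$ is
compact and $zz'$ has finite rank.
\end{enumerate}
\end{lem}

\begin{proof}
The first equality holds because $y\in\hN$. The inclusions then follow from
(P5) and its dual. Note that $x\in N$, so the situation is self-dual.

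The operators $k=\hJ b\hJ x$ with $b\in C_0(\hG)$ are compact and commute with
$\hN$. The closed span of their ranges contains $xH$ and is $\hM'$-invariant,
so it is $H$ by \eqref{eq:nozero}. The eigenspaces of the operators $kk^*$ for
non-zero eigenvalues are therefore total in $H$. They are finite dimensional
and $\hN$-invariant. This proves (ii) for $\hN$, and dually for $N$.

By left invariance of $\varphi$ we have $(z\ot1)\Delta(x)\neq0$. So $zx_1\ne0$
for some $x_1=r_\omega(x)\in N\cap C_0(\G)$. As $Nz$ is a matrix algebra, $z$
is a finite sum of elements of $Nx_1N$. In the same way $z'$ is a finite sum of
elements of $\hN y_1\hN$ with $y_1\in\hN\cap C_0(\hG)$. Now (iii) follows,
since $N$ and $\hN$ commute and $x_1y$ and $x_1y_1$ are compact.
\end{proof}

\begin{thm}\label{thm:commuting}
If $\G$ is regular, the following are equivalent:
\begin{enumerate}
\item $C_0(\G)$ contains a group-like projection.
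\item There are non-zero $x\in C_0(\G)$ and $y\in C_0(\hG)$, one of them
normal, with $xy=yx$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:gplike} shows that (i) implies (ii). Assume (ii). By Fuglede's
theorem $x^*x$ and $y^*y$ commute, so we may take $x$ and $y$ positive. Let
$N$, $\hN$, $z$ and $z'$ be as in Lemma~\ref{lem:matrix}. The projection $q$
below is of the kind attached to integrable $\tau$-invariant coideals in
\cite{KK,FK}. Here neither property is assumed, and the main point is to prove
integrability.

\smallskip
{\it Claim 1:} $\hJ zz'H\subset\Lambda(\NN_\varphi)$.

By the dual of (P4), the vectors $\Lambda(\hlambda(\mu))$ form a dense
subspace, and $zz'\Lambda(\hlambda(\mu))=\Lambda(z\hlambda(z'\mu))$. As $zz'$
has finite rank, we get $zz'H\subset\Lambda(\NN_\varphi)$.

From $(1\ot\delta^{it})W(1\ot\delta^{-it})=W(\delta^{it}\ot1)$ we see that
$\delta^{it}$ normalizes $\hM$. Hence so does $u_t=J\delta^{it}J$. Since
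$u_t\in M'$, it also normalizes $\hN$, and by continuity it commutes with $z'$.
So $zz'H$ has a basis of vectors $\Lambda(c)$ which are eigenvectors for all
$u_t$. By (P3), $c\delta^{it}\in\C c$ for all $t$, so
$c\delta^{it}=\kappa^{it}c$ for some $\kappa>0$. Again by (P3),
$\hJ\Lambda(c)\in\Lambda(\NN_\varphi)$.

\smallskip
{\it Claim 2:} $\hphi(z')<\infty$ and $\varphi(z)<\infty$.

Put $U=J\hJ$, $e=UzU^*\in M'$ and $g=Uz'U^*=\hJ\hR(z')\hJ$. By Claim~1 the
range of $eg$ has a finite orthonormal basis $\{\eta_k\}$ in
$J\Lambda(\NN_\varphi)$. Fix a unit vector $\theta\in eH$. By (P4) the elements
$y_k=\lambda(\omega_{\theta,\eta_k})$ are in $\NN_{\hphi}$. Now $e\ot1$
commutes with $W$, and $\hDelta(b)=\Sigma W(b\ot1)W^*\Sigma$ for $b\in\hM$.
With (P1) we get
\begin{align*}
\sum_ky_k^*y_k&=(\omega_{\theta,\theta}\ot\iota)(W^*(eg\ot1)W)
=(\omega_{\theta,\theta}\ot\iota)(W^*(g\ot1)W)\\
&=\hR\bigl((\iota\ot\omega_{\hJ\theta,\hJ\theta})\hDelta(\hR(z'))\bigr).
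\end{align*}
The weight $\hphi\hR$ is right invariant on all positive elements \cite{KV2}.
So $\hphi(z')=\sum\hphi(y_k^*y_k)<\infty$. The second statement is the dual
one.

\smallskip
{\it Claim 3:} There is a non-zero projection $q\in\hM$ with $\hphi(q)<\infty$
and $\hDelta(q)(q\ot1)=q\ot q$.

Let $q$ be the projection onto the closed subspace
\[
K=\{\eta\in H\mid\hlambda(\omega_{\eta,\theta})\in N\text{ for all }
\theta\in H\}.
\]
It is $\hM'$-invariant, so $q\in\hM$. By construction
$W^*(1\ot q)\in N\ot B(H)$. For $n\in N$ also
$W^*(1\ot nq)=\Delta(n)W^*(1\ot q)$ is in $N\ot B(H)$. So $K$ is $N$-invariant
and $q\in\hN$. It follows that $q\ot1$ commutes with $W^*(1\ot q)$. This reads
$W(q\ot1)W^*(1\ot q)=q\ot q$, which is the required identity.

If $\mu\in M_*$ vanishes on $N$, then
\[
(\mu\ot\iota)(W^*)\Lambda(z)=\Lambda((\mu\ot\iota)\Delta(z))=0 .
\]
So $\Lambda(z)\in K$ and $q\neq0$. Moreover $z\hlambda(q\hM_*)\subset zN$ is
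finite dimensional, so $zq$ has finite rank by the dual of
Lemma~\ref{lem:basic}(i). By \eqref{eq:nozero}, $zqz'\ne0$ whenever $qz'\neq0$.
So $qz'\ne0$ for only finitely many $z'$, and $\hphi(q)<\infty$ by Claim~2.

\smallskip
Now (i) follows from Claim~3 and Lemma~\ref{lem:gplike}.
\end{proof}

\begin{thm}\label{thm:gplike}
Suppose $C_0(\G)$ contains a group-like projection. Then $\G$ is algebraic if
and only if it is regular.
\end{thm}

\begin{proof}
One direction is part of Theorem~\ref{thm:main}. Suppose $\G$ is regular and
take $p$ and $q$ as in Lemma~\ref{lem:gplike}. The projection $pq$ is compact,
so it has finite rank. Thus \ref{stand} holds and $q$ is small.

Apply Lemma~\ref{lem:matrix} with $x=p$ and $y=q$. Since $q$ is stable, $N$ is
$\tau$-invariant. By continuity its minimal central projections $z$ are stable.
The projection $zq$ is compact, so $z$ is left small and hence bounded. By
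Lemma~\ref{lem:key}, $zqH$ is spanned by polynomial vectors. So $qH$ lies in the
closure of $\D$, and in particular $\D\neq0$.

If $e$ is the supremum of the small projections in $M$, then $e$ fixes $\D$.
Hence $(1-e)q=0$, and $e=1$ by \eqref{eq:nozero}. The same holds in $\hM$ by
duality. So $\D$ is dense by Lemma~\ref{lem:dense}.
\end{proof}

Kac algebras are regular \cite{BS}, so we have in particular:

\begin{cor}
If a Kac algebra has a compact open quantum subgroup, or satisfies {\rm(ii)} of
Theorem~\ref{thm:commuting}, then it has a unique dense multiplier Hopf
$^*$-algebra.
\end{cor}

\section{Bicrossed products}\label{sec:examples}

We end with two examples. Let $k$ be $\R$ or a field $\mathbb Q_l$ of $l$-adic
numbers, and let $L$ be the group of affine maps $g(t)=at+b$ of $k$. Let $G_1$
and $G_2$ be the stabilizers of $0$ and $1$. Then $G_1\cap G_2$ is trivial and
$G_1G_2=\{g\mid g(1)\ne0\}$ has full measure. So there is a bicrossed product
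quantum group $\G_k$. We use the following facts from \cite[Section 4]{VV} and
\cite[Section 3]{BSV}.

\begin{itemize}
\item $H=L^2(G_1\times G_2)$, and $W$ comes from a measure preserving
transformation built from the group operations and the mutual actions of $G_1$
and $G_2$.
\item Identify $H$ with $L^2(L)$. Then $M$ is generated by $L^\infty(L/G_1)$
and the left translations by $G_1$, and $C_0(\G_k)$ is the crossed product of
$C_0(L/G_1)$ by $G_1$. The same holds for the dual, with $G_2\backslash L$ and
the right translations by $G_2$.
\item On $L^\infty(L/G_1)\cong L^\infty(G_2)$ the coproduct is that of $G_2$.
\item $\G_k$ is not regular, because $G_1G_2\neq L$.
\end{itemize}
By Theorem~\ref{thm:main}, none of these quantum groups is algebraic.

\begin{prop}\label{prop:adic}
For $k=\mathbb Q_l$, the algebra $C_0(\G_k)$ contains a group-like projection.
\end{prop}

\begin{proof}
Let $K\subset L$ be the compact open subgroup given by $a\in1+l\mathbb Z_l$ and
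$b\in l\mathbb Z_l$, and put $K_j=K\cap G_j$. The group $K_2$ is transitive on
the $K$-orbit $l\mathbb Z_l$ of $0$. So $K=K_2K_1=K_1K_2$, and the mutual
actions restrict to $K_1$ and $K_2$. Therefore $W$ fixes $f\ot f$, where $f$ is
the characteristic function of $K_1\times K_2$. Now use
Lemma~\ref{lem:gplike}.
\end{proof}

So regularity cannot be left out of Theorem~\ref{thm:gplike}. Bicrossed products
of groups with a compact open subgroup are also studied by Landstad and Van
Daele, see the introduction of \cite{LV3}.

The functions in the next proof were suggested by the beta function solutions
of the pentagon relation, compare \cite{Ka}.

\begin{prop}\label{prop:real}
For $k=\R$ there are projections $p\in C_0(\G_k)$ and $q\in C_0(\hG_k)$ such
that $pq$ has rank one, but $C_0(\G_k)$ contains no group-like projection.
\end{prop}

\begin{proof}
For $g\in L$ put
\[
u=g(0),\quad v=g^{-1}(0),\quad u'=g(1),\quad v'=g^{-1}(1).
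\]
Outside a null set, each of $(u,v)$, $(v',u')$ and $(v,u')$ is a coordinate
system. Left translation by $G_1$ dilates $u$ and fixes $v$. So
$M=B(L^2(du))\ot1$ on $L^2(du)\ot L^2(dv)$, and $C_0(\G_k)$ contains the compact
operators on the first factor. The same holds for the dual on
$L^2(dv')\ot L^2(du')$. Let $p$ and $q$ be given by the projections onto the
lines spanned by
\[
\xi(u)=(1-u)\chi_{(0,1)}(u),\qquad\eta(v')=\chi_{(1,\infty)}(v')/v'.
\]
In the coordinates $(v,u')$ we have
\[
u=\frac{-u'v}{1-v},\qquad v'=v+\frac{1-v}{u'},\qquad
\frac{1-u}{v'}=\frac{u'}{1-v}.
\]
The conditions $0<u<1$, $v'>1$ say that $0<g(0)<g(1)<1$, and so do the
conditions $v<0$, $0<u'<1$. Taking the square roots of the two Jacobians into
account, the inner product of $\xi\ot h\in pH$ and $\eta\ot h'\in qH$ is
\[
\int_{-\infty}^0\int_0^1\frac{u'}{1-v}\,
\Bigl|\frac{v}{1-v}\Bigr|^{1/2}\Bigl|\frac{1-u'}{u'}\Bigr|^{1/2}
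h(v)\overline{h'(u')}\,du'\,dv .
\]
The kernel is a function of $v$ times a function of $u'$, so $pq$ has rank one.

The characters of $G_2$ give unitaries $c_t=|1-u|^{it}\in M$ with
$\Delta(c_t)=c_t\ot c_t$. Suppose $f$ is a unit vector with
$W(f\ot f)=f\ot f$. Then
\[
\langle c_tf,f\rangle=\langle\Delta(c_t)(f\ot f),f\ot f\rangle
=\langle c_tf,f\rangle^2 .
\]
By continuity $c_tf=f$ for all $t$. This is impossible, as $|1-u|\ne1$ almost
everywhere. By Lemma~\ref{lem:gplike} there is no group-like projection in
$C_0(\G_k)$.
\end{proof}

\begin{rem}
So the nets in Theorem~\ref{thm:main} cannot in general be replaced by a single
product of finite rank, although this is possible for groups \cite{LV1}. We do
not know whether a single product is enough when $\G$ is regular.
\end{rem}

\end{document}
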